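\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks

\title{Classification of the Extended Hamiltonians in $n+1$ Dimensions\\ with an Additional Polynomial First Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a Hamiltonian $H=\frac12p_u^2+\alpha(u)L+f(u)$, with $L$ natural in $n$ dimensions, to have a first integral polynomial in the momenta besides those generated by $H$ and by the integrals of $L$. No assumption is made on the form or on the degree of the integral, and the data are only smooth. The pair $(\alpha,f)$ must belong to one of four explicit families, and $L$ must admit a polynomial solution of one linear equation. We also describe all the polynomial integrals of $H$. As applications, we list the admissible one-dimensional $L$, prove a Bertrand theorem for polynomial integrals, and classify the polynomially superintegrable metrics of revolution on $\mathbb S^2$ in every degree.
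\end{abstract}

\section{Introduction}

A natural Hamiltonian which separates in polar coordinates on the plane reads $\frac12p_r^2+r^{-2}L+f(r)$, where $L$ involves the angle only. The same pattern occurs for surfaces of revolution and for warped products over an interval. All these systems are \emph{extended Hamiltonians}
\begin{equation}\label{H}
H=\tfrac12p_u^2+\alpha(u)L+f(u)
\end{equation}
of an $n$-dimensional Hamiltonian $L$. The first integrals of $L$ are first integrals of $H$, and one asks when $H$ has a further one, polynomial in the momenta. Chanu, Degiovanni and Rastelli \cite{CDR} answered this question for integrals of the form $(p_u+\gamma(u)X_L)^m(G)$, where $X_L$ is the Hamiltonian vector field of $L$ and $G$ is independent of the momenta. Here we answer it for arbitrary polynomial integrals. In short, \emph{an additional polynomial integral forces the curve $u\mapsto(\alpha(u),f(u))$ to lie on a line or on a conic, with an explicitly known parametrization, and it forces the equation}
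\begin{equation}\label{fund}
X_L^2G=-2(cL+c_0)G
\end{equation}
\emph{to have a polynomial solution with $X_LG\ne0$, for constants $c$, $c_0$ determined by the curve up to the square of an integer. These conditions are also sufficient.}

The construction of \cite{CDR} was later extended to functions $G$ depending on the momenta, to rational parameters, and to oscillator and Kepler terms in $f$ \cite{CDRgen,CDRraz,CDRttw,CDRpw}. Equation \eqref{fund} comes from these papers, and \cite{CR} relates it to the ladder functions of Kuru and Negro \cite{KN}. In all of them the form of the integral is prescribed. Our families also have antecedents. The two conic families contain Perlick's Bertrand systems \cite{Pe}, whose superintegrability is proved in \cite{BEHR}. For geodesic flows on surfaces of revolution, integrals of degree three were classified by Matveev and Shevchishin \cite{MS} and integrals of degree four by Novichkov \cite{No}, while Valent \cite{V1,V2,V3} constructed examples of arbitrarily high degree which belong to the two linear families. Dullin, Matveev, Palshin and Scapucci \cite{DMPS} recently made the cubic case on $\mathbb S^2$ explicit, and the case of degree at least four is Problem~49 of \cite{BKM}. For constant $\alpha$, see \cite{Ma,MSW} for planar systems and \cite{MN} for geodesic flows on products. The main new point of this paper is the necessity of the conditions, for all degrees and all $L$.

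Two ideas in the proof are borrowed. The decomposition of integrals under the bracket with $L$ goes back to \cite{MS}; see also \cite{MN}. In our setting this bracket raises the degree, so we work over the field of algebraic functions of $L$. Multiplying an eigenfunction by its reflection in order to obtain algebraic equations is familiar for ladder functions \cite{KN,Ma} and is the basis of \cite{DMPS}.

\section{Main results}

Let $L=\frac12g^{ij}p_ip_j+V(q^i)$ be a smooth natural Hamiltonian on $T^*Q$, where $Q$ is an $n$-dimensional (pseudo-)Riemannian manifold. Let $\alpha$ and $f$ be smooth real functions on an open interval $I$, with $\alpha$ nowhere zero. We exclude the case where $\alpha$ and $f$ are both constant, in which $p_u$ is conserved for every $L$. Writing $p=p_u$ and $X=X_L$, the Hamiltonian vector field of \eqref{H} is
\[
X_H=D+\alpha X,\qquad D=p\,\partial_u-(\alpha'L+f')\,\partial_p,\qquad [D,X]=0 .
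\]
By \emph{polynomial} we mean polynomial in the momenta with smooth complex coefficients. Real integrals are obtained by taking real and imaginary parts. We denote by $\cP$ the algebra of polynomials on $T^*Q$, and by $\deg$ the degree in $p$ alone. The level sets of $L$ are nowhere dense, so $\cP$ is a torsion-free $\C[L]$-module.

\begin{definition}
A polynomial first integral $F$ of $H$ is \emph{additional} if $XF\neq0$.
\end{definition}

By Lemma~\ref{ker} below, the other polynomial integrals are exactly the polynomials in $H$ whose coefficients are polynomial integrals of $L$. Where $XF\ne0$, the function $F$ is functionally independent of $H$ and of all integrals of $L$, because $X$ annihilates these.

\begin{definition}\label{types}
Let $a,a_i,b,b_i$ be real constants. The pair $(\alpha,f)$ is of one of the following \emph{types} if the corresponding formulas hold on $I$ for some real primitive $w$ of $\alpha$.
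\begin{enumerate}
\item[(K)] $\alpha=aw^2+a_1w+a_0$ and $f=bw^2+b_1w+b_0$, with $ab_1\ne a_1b$.
\item[(O)] $\alpha=aw^2+a_1w^{-2}+a_0$ and $f=bw^2+b_1w^{-2}+b_0$, with $ab_1\ne a_1b$.
\item[(Z)] $\alpha=ay+a_0$ and $f=by+b_0$, where $(a,b)\ne(0,0)$, $y$ is a smooth real function, and
\[
w=\sum_j n_j\rho_j,\qquad \rho_j^2=y-e_j .
\]
The sum is finite, the $\rho_j$ are smooth complex functions, the $e_j\in\C$ are distinct, and the $n_j$ are positive integers with greatest common divisor $1$.
\item[(N)] $\alpha=ay+a_0$ and $f=by+b_0$, where $(a,b)\ne(0,0)$, $y$ is a smooth real function, and $w=W(y)$ with
\begin{equation}\label{W}
W(y)=\pi(y)+\sum_j\sum_{k\ge1}c_{jk}\,(y-e_j)^{1/2-k}.
\end{equation}
The sum is finite, $\pi\in\C[y]$, $c_{jk}\in\C$, and $e_j\in\C\setminus y(I)$.
\end{enumerate}
\end{definition}

The letters stand for Kepler, oscillator, Zoll and nilpotent. In each case $u$ is recovered by the quadrature $du=dw/\alpha$. Put $\sigma=aL+b$ and $\tau=a_1L+b_1$. To the first three types we attach an integer $\nu$ and a monic polynomial $\Phi(\omega)$ of degree $d$ in $p$, depending on a parameter $\omega$:
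\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
type & $\nu$ & $d$ & $\Phi(\omega)$\\ \hline
(K) & $1$ & $1$ & $p+\omega\bigl(w+\frac{\tau}{2\sigma}\bigr)$\\ \hline
(O) & $2$ & $2$ & $(p+\omega w)^2+2\tau w^{-2}$\\ \hline
(Z) & $1$ & $\sum_j n_j$ & $\prod_j(p+\omega\rho_j)^{n_j}$\\ \hline
\end{tabular}
\end{center}
For $m\ge1$ we define the operator $U_m$ and the space $\cG_m$ by
\[
U_m=\Phi\Bigl(-\frac{X}{\nu m}\Bigr),\qquad
\cG_m=\bigl\{G\in\cP:\ X^2G+2\nu^2m^2\sigma G=0\bigr\}.
\]
We set $K_m(G)=U_m^m(G)$ for types (O) and (Z), and $K_m(G)=\sigma^mU_m^m(G)$ for type (K), so that $K_m(G)$ is a polynomial. Finally, $\cG_0$ is the kernel of $X$ on $\cP$ and $K_0(G)=G$.

\begin{proposition}\label{constr}
$i)$ For types {\rm(K), (O), (Z)}, if $m\ge1$ and $0\ne G\in\cG_m$, then $K_m(G)$ is an additional first integral of degree $dm$ in $p$.

$ii)$ For type {\rm(N)} there are a function $T(u,p,L)$ with $DT=\alpha$ and a nonzero $\Pi\in\C[H,L]$ such that $\Pi T$ is a polynomial. If $G\in\cP$ and $X^{N+1}G=0$, then $\Pi^Ne^{-TX}G$ is a polynomial first integral. It is additional if $XG\neq0$.
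\end{proposition}

\begin{proof}
$i)$ We work on the dense set $\sigma\ne0$. Modulo $\omega^2=-2\sigma$ we have
\begin{equation}\label{shift}
D\Phi=\nu\omega\alpha\,\Phi .
\end{equation}
For (K), indeed, $D\Phi=\omega\alpha p-\alpha(2\sigma w+\tau)=\omega\alpha\Phi$. For (O) we use
\[
D(p+\omega w)=\omega\alpha(p+\omega w)+2\tau\alpha w^{-3},\qquad D(2\tau w^{-2})=-4\tau\alpha p\,w^{-3}.
\]
For (Z) we use $y'=2\rho_j\rho_j'$, which gives $D(p+\omega\rho_j)=\omega\rho_j'(p+\omega\rho_j)$.

On $\cG_m$ the operator $-X/(\nu m)$ has square $-2\sigma$, so it may be substituted for $\omega$ in $D\Phi^m=m\nu\omega\alpha\Phi^m$. The result is $DU_m^m(G)=-\alpha XU_m^m(G)$. The leading term of $U_m^m(G)$ is $Gp^{dm}$, and $XG\ne0$ because $X^2G\ne0$.

$ii)$ Let $z=y+p^2/(2\sigma)=(H-a_0L-b_0)/\sigma$, so that $Dz=0$. Then
\[
D\left(\frac{p\,(y-e)^{-1/2}}{2\sigma(z-e)}\right)=\bigl((y-e)^{-1/2}\bigr)',\qquad
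D\left(\frac{p\,y^k}{\sigma}\right)=\bigl(2kz\,y^{k-1}-(2k+1)y^k\bigr)y' .
\]
Differentiate the first identity with respect to $e$ and use induction on $k$ in the second. We find that the $u$-derivative of each term of \eqref{W} is in the image of $D$. Summing gives $T$ with $DT=w'=\alpha$, whose denominator is a product of powers of $\sigma$ and of the $\sigma(z-e_j)$. Since $XT=0$, we have $(D+\alpha X)e^{-TX}G=0$, and $Xe^{-TX}G=e^{-TX}XG$ vanishes only if $XG=0$.
\end{proof}

Our main result is that there are no other cases.

\begin{theorem}\label{main}
The Hamiltonian \eqref{H} has an additional polynomial first integral if and only if one of the following conditions holds:
\begin{enumerate}
\item[$1)$] $(\alpha,f)$ is of type {\rm(K)}, {\rm(O)} or {\rm(Z)}, and for some integer $m\ge1$ there is a nonzero $G\in\cP$ with
\[
X^2G+2\nu^2m^2(aL+b)G=0;
\]
\item[$2)$] $(\alpha,f)$ is of type {\rm(N)}, and there is $G\in\cP$ with $X^2G=0$ and $XG\ne0$.
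\end{enumerate}
\end{theorem}

Moreover, Proposition~\ref{constr} accounts for all the integrals.

\begin{theorem}\label{all}
Let $F$ be a polynomial first integral of $H$.
\begin{enumerate}
\item[$1)$] For types {\rm(K), (O), (Z)} there is $N\geq0$ such that
\[
\sigma^NF=\sum_{dm+2j\le\deg F}H^jK_m(G_{jm}),\qquad G_{jm}\in\cG_m .
\]
The least degree in $p$ of an additional integral is $dm_0$, where $m_0$ is the least $m\ge1$ with $\cG_m\ne0$.
\item[$2)$] For type {\rm(N)} there is $N\ge0$ such that $\Pi^NF=\sum_jH^je^{-TX}G_j$, a finite sum with $G_j\in\cP$ and $X^{N+1}G_j=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The extensions of \cite{CDR} are of type (Z) with a single radical, that is, with $y=w^2$. Then $U_m=p+\gamma X$ with $\gamma=-w/m$. If $G$ does not depend on the momenta, the equation in Theorem~\ref{main} splits into
\[
\nabla_i\nabla_jG+m^2a\,g_{ij}G=0,\qquad \nabla V\cdot\nabla G=2m^2(aV+b)G,
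\]
which are the conditions of \cite[Theorem~1]{CDR}.
\end{remark}

The theorems are deduced from six lemmas. Let $\cR=C^\infty(I,\C)[p]$. For a number $\ell$ we put $\cV_\ell=\ell\alpha+f$, which is constant for at most one $\ell$. For a smooth real function $\cV$ on $I$ we put
\[
D_\cV=p\,\partial_u-\cV'\partial_p,\qquad E=\tfrac12p^2+\cV,
\]
and we abbreviate $D_{\cV_\ell}$ to $D_\ell$.

\begin{lemma}\label{ker}
If $\cV$ is not constant, the kernel of $D_\cV$ on $\cR$ is $\C[E]$. If $F$ is a polynomial on $T^*(I\times Q)$ with $DF=0$, then $F\in\cP[H]$.
\end{lemma}

\begin{proof}
The operator $D_\cV$ reverses the parity in $p$, so the even and odd parts can be treated separately. An even element of $\cR$ is uniquely a polynomial $A(u,E)$ in $E$, and $D_\cV A=p\,\partial_uA$. If $\Theta$ is odd and $D_\cV\Theta=0$, it follows that $\Theta^2=P(E)$ with $P\in\C[E]$. Setting $p=0$ gives $P(\cV)\equiv0$, so $P=0$ and $\Theta=0$. For the second statement, apply this at the points $x\in T^*Q$ for which $\cV_{L(x)}$ is not constant. These points are dense.
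\end{proof}

Let $\FF$ be an algebraic closure of $\C(\ell)$, and let $\cP_\FF=\cP\otimes_{\C[\ell]}\FF$, where $\ell$ acts on $\cP$ as multiplication by $L$. Then $\cP\subset\cP_\FF$ and $X$ is $\FF$-linear. Since $\FF$ is flat over $\C[\ell]$, the kernel on $\cP_\FF$ of an element of $\C[L,X]$ is spanned by its kernel on $\cP$. The next lemma reduces the problem to the one-dimensional equations
\begin{gather}
D_\ell\Psi=\lambda\alpha\Psi,\qquad \Psi\neq0,\label{S}\\
D_\ell\Psi_1=\lambda\alpha\Psi_1+\alpha\Psi.\label{J}
\end{gather}

\begin{lemma}\label{split}
Every polynomial first integral is a finite sum $F=\sum_{\lambda\in\FF}F_\lambda$, where $F_\lambda\in\cR\otimes_\C\cP_\FF$ is annihilated by a power of $X+\lambda$ and $\deg F_\lambda\le\deg F$. If $F_\lambda\ne0$, then \eqref{S} has a solution $\Psi\in\cR\otimes_\C\FF$. Moreover:
\begin{enumerate}
\item[$i)$] if $(X+\lambda)F_\lambda=0$, it can be chosen with $\deg\Psi=\deg F_\lambda$;
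\item[$ii)$] if $(X+\lambda)F_\lambda\ne0$, it can be chosen so that \eqref{J} has a solution $\Psi_1\in\cR\otimes_\C\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\sum_{k=0}^rA_kp^k$. The equation $X_HF=0$ reads
\[
\partial_uA_{k-1}=(k+1)(\alpha'L+f')A_{k+1}-\alpha XA_k .
\]
In particular $A_r$ does not depend on $u$. Fix $u_0\in I$, and let $\cM\subset\cP$ be the $\C[L,X]$-module generated by the functions $A_k|_{u=u_0}$. Integrating from $u_0$, by descending induction on $k$, we get $A_k\in C^\infty(I,\C)\otimes\cM$. Hence $F\in\cR\otimes\cM$.

The $\FF[X]$-module $\cM\otimes_{\C[\ell]}\FF$ is finitely generated. It is therefore a finite direct sum of modules $\FF[X]$ and $\FF[X]/(X+\lambda)^s$. The component of $F$ in each summand is annihilated by $D_\ell+\alpha X$ and has degree at most $r$ in $p$.

The components in the free summands vanish. Otherwise, give weight one to $p$ and to $X$, and let $\sum_i\phi_ip^iX^{M-i}$ be the part of highest weight of such a component. It is annihilated by $p\,\partial_u+\alpha X$, so $\phi_{i-1}'+\alpha\phi_i=0$ for all $i$. As $\phi_{-1}=0$ and $\alpha$ has no zeros, all $\phi_i$ vanish, a contradiction.

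A component in $\FF[X]/(X+\lambda)^s$ has the form $\sum_{i<s}\Theta_i(X+\lambda)^i$ with $\Theta_i\in\cR\otimes\FF$ and
\[
D_\ell\Theta_i=\lambda\alpha\Theta_i-\alpha\Theta_{i-1},\qquad\Theta_{-1}=0.
\]
The first nonzero $\Theta_i$ solves \eqref{S}. The component is annihilated by $X+\lambda$ exactly when this $i$ equals $s-1$; otherwise $-\Theta_{i+1}$ solves \eqref{J}. Let $F_\lambda$ be the sum of the components with a given $\lambda$. In case $i)$ we take $\Psi$ from a component of highest degree, and in case $ii)$ from a component not annihilated by $X+\lambda$.
\end{proof}

Only finitely many algebraic functions of $\ell$ occur in $\lambda$, $\Psi$ and $\Psi_1$. They have holomorphic branches on a small disc centred on the real axis, and we can assume that the nonzero ones have no zeros there. So we may \emph{specialize}: for every $\ell$ in a real interval $\Lambda$ we get solutions of \eqref{S} and \eqref{J} in $\cR$, of the same degrees, with $\cV_\ell$ not constant, and with $\lambda(\ell)\ne0$ if $\lambda\ne0$.

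We shall use two elementary facts.
\begin{enumerate}
\item[(a)] A smooth function of one real variable which satisfies a nontrivial polynomial equation is analytic. Indeed, its Puiseux expansions on the two sides of a point must both coincide with its Taylor series.
\item[(b)] The functions $y^k$ and $(y-e)^{1/2-k}$, for $k\ge0$ and $e\in\C$, are linearly independent on any interval. This is seen by continuation around each $e$.
\end{enumerate}

\begin{lemma}\label{eigen}
Let $\cV$ be non-constant, and let $\Psi\in\cR$ be a nonzero solution of $D_\cV\Psi=\lambda\alpha\Psi$ with $\lambda\in\C\setminus\{0\}$. Then $\cV$ is an analytic and algebraic function of $w$, and on a subinterval
\begin{equation}\label{roots}
\lambda w+\mathrm{const}=\sum_jk_j\sqrt{2(E_j-\cV)}
\end{equation}
for suitable branches. Here the $E_j\in\C$ are distinct, the $k_j$ are positive integers, and $\deg\Psi-\sum_jk_j$ is even and non-negative.
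\end{lemma}

\begin{proof}
The leading coefficient of $\Psi$ is constant, so we may take $\Psi=p^r+\psi p^{r-1}+\cdots$. Then $r\geq1$ and $\psi'=\lambda\alpha$. The reflected function $\Psi^-(u,p)=\Psi(u,-p)$ satisfies $D_\cV\Psi^-=-\lambda\alpha\Psi^-$. By Lemma~\ref{ker}, $\Psi\Psi^-$ is a constant multiple of $\prod_{i=1}^r(E-E_i)$ with constant $E_i$. Thus, at each $u$, the roots of $\Psi$ are square roots of the $r$ numbers $2(E_i-\cV(u))$. Their sum is $-\psi$, and $\psi=\lambda w+c$ for a constant $c$. Therefore, on all of $I$,
\[
\prod_{\epsilon\in\{\pm1\}^r}\Bigl(\lambda w+c-\sum_i\epsilon_i\sqrt{2(E_i-\cV)}\Bigr)=0 .
\]
This is a nontrivial polynomial relation between $w$ and $\cV$, and (a) applies. On a subinterval where $\cV$ omits the $E_i$ the factors are analytic in $w$, so one of them vanishes identically. Cancelling pairs of opposite terms gives \eqref{roots}.
\end{proof}

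\begin{lemma}\label{jordan}
Let $\cV$ be non-constant. Suppose that $\Psi,\Psi_1\in\cR$ and $\lambda\in\C$ satisfy $\Psi\ne0$, $D_\cV\Psi=\lambda\alpha\Psi$ and $D_\cV\Psi_1=\lambda\alpha\Psi_1+\alpha\Psi$. Then $\cV'$ has no zeros, and $w=W(\cV)$ on $I$, with $W$ of the form \eqref{W} and $e_j\notin\cV(I)$.
\end{lemma}

\begin{proof}
As before, $\Psi\Psi^-=P(E)$ with $0\ne P\in\C[E]$, and $D_\cV(\Psi_1\Psi^-)=\alpha P(E)$. Write the odd part of $\Psi_1\Psi^-$ as $pB(u,E)$, and put $Z=B/P$. This is a rational function of $E$ which satisfies $2(E-\cV)\partial_uZ-\cV'Z=\alpha$. Equivalently,
\begin{equation}\label{xiZ}
\partial_u(\xi Z)=\frac\alpha\xi,\qquad \xi=\sqrt{2(E-\cV)}.
\end{equation}

Let $J$ be a component of the nonempty open set where $P(\cV)\ne0$, and let $u\in J$. Near a root $e$ of $P$, the right-hand side of \eqref{xiZ} is holomorphic in $E$. So the principal part of $\xi Z$ at $e$ does not depend on $u$. Dividing by $\xi$, we see that $\operatorname{Res}_{E=e}Z$ is a combination, with constant coefficients, of the functions $(\cV-e)^{1/2-k}$ with $k\ge1$.

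Near $E=\infty$, the Laurent series $\tilde Z=(1-\cV/E)^{1/2}Z$ satisfies $\partial_u\tilde Z=\alpha/(2E)+O(E^{-2})$. So the coefficients of its non-negative powers are constant, and its coefficient of $E^{-1}$ is $w/2+\mathrm{const}$. Hence the coefficient of $E^{-1}$ in $Z$ is $w/2$ plus a polynomial in $\cV$. This coefficient is the sum of the finite residues of $Z$. Thus $w=W(\cV)$ on $J$, with $W$ of the form \eqref{W}. In particular $\alpha=W'(\cV)\cV'$, and $\cV'\ne0$ on $J$.

Suppose that $J$ has an endpoint $u_1\in I$, and let $e=\cV(u_1)$. Since $w$ is bounded near $u_1$, the function $W$ contains no negative power of $\cV-e$. So $W$ is analytic at $e$, and $\cV'(u_1)\ne0$. There is then an adjacent component, on which $w=\tilde W(\cV)$, and $\tilde W$ is analytic at $e$ for the same reason. Near $u_1$ the function $w$ is a smooth function of $\cV$, so $W$ and $\tilde W$ have the same Taylor series at $e$. The formula $w=W(\cV)$ therefore extends across $u_1$. Since $\cV$ remains strictly monotone and $P$ has finitely many roots, finitely many such steps exhaust $I$.
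\end{proof}

We now let $\ell$ vary. This is the step which determines $\alpha$ and $f$.

\begin{lemma}\label{conic}
Let $\Lambda$ be a real interval.
\begin{enumerate}
\item[$i)$] If \eqref{S} has a solution in $\cR$ with $\lambda\neq0$ for every $\ell\in\Lambda$, then $(\alpha,f)$ is of type {\rm(K)}, {\rm(O)} or {\rm(Z)}.
\item[$ii)$] If the system \eqref{S}, \eqref{J} has a solution in $\cR$ for every $\ell\in\Lambda$, then $(\alpha,f)$ is of type {\rm(N)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemmas~\ref{eigen} and~\ref{jordan}, applied to two values of $\ell$, show that $\alpha$ and $f$ are analytic and algebraic functions of $w$. Let $Y$ be the compact Riemann surface of the field $\C(\alpha,f,w)$. Let $\Gamma\subset\C^2$ be the irreducible algebraic curve containing the points $(\alpha(u),f(u))$, and let $\delta$ be its degree.

\emph{Step 1: $\delta=1$.} Here $\alpha=ay+a_0$ and $f=by+b_0$ with real $y$ and real constants. Fix $\ell\in\Lambda$ with $a\ell+b\ne0$. Then $\cV_\ell=(a\ell+b)y+\mathrm{const}$, and in case $ii)$ Lemma~\ref{jordan} gives type (N).

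In case $i)$, formula \eqref{roots} becomes $w=w_0+\mu\sum_jn_j\sqrt{y-e_j}$, where we take the $n_j$ with greatest common divisor $1$. Compare this formula with its complex conjugate by means of (b). We find that $w_0$ is real and that $\bar\mu/\mu$ is rational, so $\mu^2$ is real. Replacing $w$, $y$, $e_j$ by $w-w_0$, $\mu^2y$, $\mu^2e_j$, we get $w=\sum_jn_j\rho_j$ on a subinterval. The $\rho_j$ continue analytically along $I$. Indeed, at a zero of $y-e_i$ the radicals with $j\neq i$ are regular, and $n_i\rho_i=w-\sum_{j\ne i}n_j\rho_j$. This is type (Z).

\emph{Step 2: generic lines for $\delta\ge2$.} Let $\Sigma\subset\Gamma$ be the finite set consisting of the singular points, the branch values of $Y\to\Gamma$ and the images of the poles of $w$. The curve has finitely many points at infinity, bitangents and inflectional tangents. Only finitely many lines join two points of $\Sigma$, or pass through a point of $\Sigma$ and are tangent to a branch of $\Gamma$. We remove the corresponding directions, finitely many in all, from $\Lambda$.

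For the remaining $\ell$, a line $\ell\alpha+f=\mathrm{const}$ meets $\Gamma$ in $\delta$ finite points, counted with multiplicity. At most one of them is a point of tangency or belongs to $\Sigma$. A point of tangency counts twice. A point of $\Sigma$ counts with its multiplicity on $\Gamma$, which is less than $\delta$. Consequently:
\begin{quote}
$(*)$ each such line meets $\Gamma\setminus\Sigma$, and it does so transversally at some point unless $\delta=2$ and the line is tangent.
\end{quote}

\emph{Step 3: case $ii)$ is impossible for $\delta\ge2$.} Continue the identity $w=W(\cV_\ell)$ analytically over $Y$. Suppose that a negative power of $\cV_\ell-e_j$ occurs in it. Then $w$ is infinite above every point of $\Gamma$ on the line $\cV_\ell=e_j$, contrary to $(*)$. So $w$ is a polynomial in $\cV_\ell$, for infinitely many $\ell$. Fix a point of $\Gamma\setminus\Sigma$. The lines through it in these directions meet $\Gamma$ in infinitely many other points, and $w$ takes the same value at all of them. Then $w$ is constant, which is absurd.

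\emph{Step 4: case $i)$ for $\delta\ge2$.} Continue \eqref{roots} analytically over $Y$. Suppose that the line $\cV_\ell=E_i$ meets $\Gamma\setminus\Sigma$ transversally. At a point of $Y$ above the intersection, $E_i-\cV_\ell$ has a simple zero. The $i$-th radical is branched there, while $w$ and the other radicals are not. This is impossible. By $(*)$, $\Gamma$ is a conic and all the lines $\cV_\ell=E_j$ are tangent to it.

Suppose that $\Gamma$ is a parabola. Then $1,\alpha,f$ span the same space as $1,t,t^2$, for a parameter $t$. There is a single tangent in the given direction, and for it $\sqrt{E_j-\cV_\ell}$ is an affine function of $t$. By \eqref{roots}, so is $w$. Hence $\alpha$ and $f$ are quadratic polynomials in $w$, necessarily real, and we have type (K).

Otherwise $\Gamma$ has a parametrization
\[
\alpha=a_+t+a_-t^{-1}+a_0,\qquad f=b_+t+b_-t^{-1}+b_0,\qquad a_+b_-\ne a_-b_+,
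\]
with complex coefficients. Put $\sigma_\pm=a_\pm\ell+b_\pm$. The two tangents are given by
\[
\cV_\ell-E_\pm=\bigl(\sqrt{\sigma_+}\,t^{1/2}\pm\sqrt{\sigma_-}\,t^{-1/2}\bigr)^2 .
\]
By \eqref{roots}, $w=w_0+At^{1/2}+Bt^{-1/2}$, where $(A,B)$ is proportional to
\[
\bigl((k+k')\sqrt{\sigma_+},\ (k-k')\sqrt{\sigma_-}\bigr)
\]
for some integers $k$, $k'$. The constants $w_0$, $A$, $B$ do not depend on $\ell$. If $AB\neq0$, then $\sigma_+/\sigma_-\in(A/B)^2\,\mathbb Q$ for uncountably many $\ell$. This is impossible, because $\sigma_+/\sigma_-$ is an injective function of $\ell$. So $t$ or $t^{-1}$ is a constant multiple of $(w-w_0)^2$. Now $\alpha$ and $f$ are real rational functions of $w$, and $w_0$ is their only finite pole. Hence $w_0$ and the coefficients are real, and we have type (O).
\end{proof}

\begin{lemma}\label{spec}
Let $\ell$ be real. Evaluate $\sigma$ and $\tau$ at $L=\ell$, and assume that $\sigma\ne0$, and also that $\tau\ne0$ for type {\rm(O)}. Let $\omega^2=-2\sigma$, and let $\Psi\in\cR$ solve \eqref{S}.
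\begin{enumerate}
\item[$i)$] For types {\rm(K), (O), (Z)} we have $\lambda=k\nu\omega$ with $k\in\mathbb Z$, the number $\deg\Psi-|k|d$ is even and non-negative, and \eqref{J} has no solution.
\item[$ii)$] For type {\rm(N)} we have $\lambda=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ The roots in $p$ of $\Phi(\omega)$ are
\[
-\omega\Bigl(w+\frac\tau{2\sigma}\Bigr),\qquad -\omega w\pm\frac{\sqrt{-2\tau}}w,\qquad -\omega\rho_j
\]
for the three types respectively. On each root $\frac12p^2+\cV_\ell$ is constant, and different roots give different constants $E_j^0$. Summing the roots, we get
\begin{equation}\label{basic}
\nu\omega w+\mathrm{const}=\sum_jk_j^0\sqrt{2(E_j^0-\cV_\ell)},
\end{equation}
where the multiplicities $k_j^0$ have sum $d$ and greatest common divisor $1$.

If $\lambda=0$, then $\deg\Psi$ is even by Lemma~\ref{ker}. If $\lambda\neq0$, put $k=\lambda/(\nu\omega)$ and compare \eqref{roots} with \eqref{basic}. By (b) the same energies occur in both, and $k_j=\pm kk_j^0$. Hence $k$ is an integer and $\sum_j k_j=|k|d$. Again by (b), \eqref{basic} is incompatible with the conclusion of Lemma~\ref{jordan}, so \eqref{J} has no solution.

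$ii)$ By (b), formulas \eqref{W} and \eqref{roots} are incompatible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is Proposition~\ref{constr}. Conversely, let $F$ be additional, and decompose it as in Lemma~\ref{split}. Since $XF\ne0$, either $F_\lambda\ne0$ for some $\lambda\ne0$, or $XF_0\ne0$.

In the first case, specialization and Lemma~\ref{conic} show that the type is (K), (O) or (Z). By Lemma~\ref{spec}, after shrinking $\Lambda$, we have $\lambda(\ell)^2=-2\nu^2m^2(a\ell+b)$ for a positive integer $m$. By continuity $m$ does not depend on $\ell$, so this is an identity in $\FF$. As $-\lambda$ is an eigenvalue of $X$ on $\cP_\FF$, the operator $X^2+2\nu^2m^2\sigma$ has a nonzero kernel on $\cP_\FF$, and hence on $\cP$.

In the second case \eqref{S}, \eqref{J} are solvable, so the type is (N) by Lemma~\ref{conic}. Some coefficient of $F_0$ is annihilated by a power of $X$ but not by $X$. Thus $\ker X^2\ne\ker X$ on $\cP_\FF$, and hence on $\cP$.
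\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
$1)$ Let $r=\deg F$, and let $G\in\cP$ be the leading coefficient of $F$. By Lemmas~\ref{split} and~\ref{spec}, each nonzero $F_\lambda$ satisfies $(X+\lambda)F_\lambda=0$. Moreover $\lambda^2=-2\nu^2m^2\sigma$ for an integer $m\geq0$ such that $\deg F_\lambda-dm$ is even and non-negative. If $F$ is additional, some $m\ge1$ occurs. Then $\cG_m\ne0$ and $r\ge dm\ge dm_0$. By Proposition~\ref{constr} this bound is attained.

Let $S$ be the set of the $m\ge0$ for which $r-dm$ is even and non-negative. Only the $F_\lambda$ of degree $r$ contribute to $G$, so
\begin{equation}\label{lead}
\Bigl(\prod_{m\in S}B_m\Bigr)G=0,\qquad B_0=X,\qquad B_m=X^2+2\nu^2m^2\sigma\quad(m\ge1).
\end{equation}
Lagrange interpolation in the variable $X^2$ gives constants $c_m$ such that
\[
\sigma^{|S|-1}=\sum_{m\in S}c_m\prod_{k\in S\setminus\{m\}}\bigl(X^2+2\nu^2k^2\sigma\bigr).
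\]
Applying this to $G$, we get $\sigma^{|S|-1}G=\sum_{m\in S}G_m$, and $G_m\in\cG_m$ by \eqref{lead}. For suitable exponents $N,N_m\ge0$, the first integral
\[
\sigma^NF-\sum_{m\in S}(2H)^{(r-dm)/2}K_m\bigl(\sigma^{N_m}G_m\bigr)
\]
has degree less than $r$ in $p$. We conclude by induction on $r$.

$2)$ By Lemmas~\ref{split} and~\ref{spec}, $X^{N+1}F=0$ for some $N$. The polynomial $\tilde F=\Pi^Ne^{TX}F$ satisfies $D\tilde F=\Pi^Ne^{TX}(D+\alpha X)F=0$. By Lemma~\ref{ker}, $\tilde F=\sum_j H^jG_j$ with $G_j\in\cP$, and $X^{N+1}\tilde F=0$ gives $X^{N+1}G_j=0$. Now apply $e^{-TX}$.
\end{proof}

For type (Z) with $d$ odd, which includes all the extensions of \cite{CDR}, the integrals can be described without the factor $\sigma^N$. With $\omega^2=-2\sigma$ and $\Phi_\pm=\Phi(\pm\omega)$, define for $s\ge0$
\[
\chi_s=\prod_{j=0}^s\bigl(X-(s-2j)\omega\bigr),\qquad
\mathcal U_s=(\Phi_+\Phi_-)^{s/2}\exp\Bigl(-\frac{X}{2\omega}\log\frac{\Phi_+}{\Phi_-}\Bigr)=p^{sd}+\cdots,
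\]
where $\mathcal U_s$ is expanded in descending powers of $p$. Both $\chi_s$ and the coefficients of $\mathcal U_s$ are even polynomials in $\omega$, so they are polynomials in $L$ and $X$.

\begin{proposition}
For type {\rm(Z)} with $d$ odd, the polynomial first integrals of $H$ are exactly the finite sums of functions $H^j\,\mathcal U_s(G)$ with $G\in\cP$ and $\chi_sG=0$.
\end{proposition}

\begin{proof}
By \eqref{shift}, $(D+\alpha X)\mathcal U_s=0$. At the root $X=-(s-2j)\omega$ of $\chi_s$ the series equals $\Phi_+^{s-j}\Phi_-^j$, which is a polynomial in $p$. The coefficients of the negative powers of $p$ are therefore divisible by $\chi_s$. So, if $\chi_sG=0$, then $\mathcal U_s(G)$ is a polynomial first integral with leading term $Gp^{sd}$. Conversely, since $d$ is odd, \eqref{lead} says that $\chi_sG=0$ for $s=\max S$. Subtract $(2H)^{(r-sd)/2}\mathcal U_s(G)$ from $F$ and use induction on $r$.
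\end{proof}

\begin{corollary}
A natural Hamiltonian $L$ has some extension \eqref{H} with an additional polynomial first integral if and only if \eqref{fund} has a solution $G\in\cP$ with $XG\ne0$ for some real $c$, $c_0$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{main}. For sufficiency, if $(c,c_0)\ne(0,0)$, take type (Z) with $y=w^2$ and $(a,b)=(c,c_0)$. If $c=c_0=0$, take $\alpha=1$ and $f=u$, which is of type (N).
\end{proof}

\section{Applications and examples}

\subsection*{Example 1: $n=1$}

In one dimension equation \eqref{fund} can be solved in every degree. Changing the signs of $L$ and $\alpha$ if necessary, we take $L=\frac12p_v^2+V(v)$. Suppose first that $V$ is constant. The term of lowest degree in $p_v$ of \eqref{fund} shows that a solution requires $cV+c_0=0$. Then $G=\cos(\sqrt c\,v)$ is a solution if $c\ne0$, and $G=v$ is one if $c=0$. For non-constant $V$ we have the following local classification.

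\begin{proposition}\label{one}
Let $V'\ne0$ on an interval. Equation \eqref{fund} has a polynomial solution with $XG\ne0$ over some subinterval if and only if, on some subinterval:
\begin{enumerate}
\item[$i)$] for $c=c_0=0$, we have $v=W(V)$ with $W$ of the form \eqref{W};
\item[$ii)$] for $c=0$ and $c_0\ne0$, we have $v-v_0=\sum_jk_j\sqrt{(V-e_j)/c_0}$;
\item[$iii)$] for $c\ne0$, after adding a constant to $V$ so that $c_0=0$, we have
\begin{equation}\label{ang}
e^{2\kappa v}=C\,V^{k_0}\prod_{j\geq1}\Bigl(\frac{1-r_j}{1+r_j}\Bigr)^{k_j},\qquad r_j^2=1-\frac V{e_j},\qquad\kappa^2=-c .
\end{equation}
\end{enumerate}
The sums and products are finite, the $k_j$ are integers, and $v_0$, $C$, $e_j$ are complex constants, with $C,e_j\neq0$ in $iii)$.
\end{proposition}

\begin{proof}
For $i)$, apply Lemma~\ref{jordan} with $\alpha=1$, $\lambda=0$, $\Psi=XG$ and $\Psi_1=G$. For $ii)$, apply Lemma~\ref{eigen} to whichever of $XG\pm\sqrt{-2c_0}\,G$ is nonzero. The converses are given by the functions $\Pi T$ and $\Phi$ of Proposition~\ref{constr}, built with $\alpha=1$ and $f=V$.

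For $iii)$, we work on a subinterval where $V\neq0$ and adjoin an element $s$ with $s^2=2L$ and $Xs=0$. The even and odd parts of $G$ in $p_v$ solve \eqref{fund}, and so does $XG$. We may therefore assume that $G$ is odd and nonzero. Then $\Psi=XG+\kappa sG$ satisfies $X\Psi=\kappa s\Psi$, and it is a polynomial in $s^2$, $sp_v$, $p_v^2$. Put $\zeta=(s+p_v)/(s-p_v)$. We have
\[
L=\frac{V(1+\zeta)^2}{4\zeta},\qquad sp_v=\frac V2\bigl(\zeta-\zeta^{-1}\bigr),\qquad \frac{p_v}s=\frac{\zeta-1}{\zeta+1},\qquad X\zeta=-s\frac{V'}V\zeta .
\]
So $\Psi=\psi_+\zeta^{N_+}+\dots+\psi_-\zeta^{N_-}$ is a Laurent polynomial in $\zeta$, and
\[
(\zeta-1)\partial_v\Psi-\frac{V'}V(\zeta+1)\zeta\,\partial_\zeta\Psi=\kappa(\zeta+1)\Psi .
\]
The extreme terms give $\psi_\pm=C_\pm V^{\pm N_\pm}e^{\pm\kappa v}$ with constants $C_\pm\ne0$. Hence the product of the zeros of $\Psi$ in $\C\setminus\{0\}$ is a constant multiple of $V^{-N_+-N_-}e^{-2\kappa v}$.

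On the other hand, $\Psi(\zeta)\Psi(1/\zeta)=(XG)^2+2cLG^2$ is a nonzero first integral of $L$. By Lemma~\ref{ker} it lies in $\C[L]$. At each zero of $\Psi$, therefore, $L$ equals one of the roots $e_j$ of this polynomial. The zero is $\zeta=-1$ if $e_j=0$, and $\zeta=(1+r_j)/(1-r_j)$ otherwise. On a smaller interval the branches $r_j$ can be fixed, and \eqref{ang} follows.

Conversely, assume \eqref{ang}. Changing the sign of $r_j$ if necessary, we take $k_j>0$ for $j\ge1$. The functions $\theta_j=(p_v-sr_j)/\sqrt V$ and $\theta_\pm=(s\mp p_v)/\sqrt V$ satisfy
\[
X\theta_j=\frac s2\Bigl(\log\frac{1-r_j}{1+r_j}\Bigr)'\theta_j,\qquad X\theta_\pm=\pm\frac s2\,\frac{V'}V\,\theta_\pm .
\]
Let $\Psi=\theta_\pm^{|k_0|}\prod_j\theta_j^{k_j}$, where $\pm$ is the sign of $k_0$. Then $X\Psi=\kappa s\Psi$. If we write $\Psi=G_0+sG_1$ with $G_0,G_1\in\cP$, both $G_0$ and $G_1$ solve \eqref{fund}, and one of them is nonzero.
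\end{proof}

For instance, with $c=1$, a single factor in \eqref{ang} gives $V=e_1/\cos^2v$, the potential of the one-dimensional example of \cite{CDR}. Theorem~\ref{main} and Proposition~\ref{one} together give the complete local list of the two-dimensional systems \eqref{H} with an additional polynomial integral.

\subsection*{Example 2: polar coordinates}

\begin{corollary}\label{bert}
Let $H=\frac12p_u^2+u^{-2}L+f(u)$, with $L$ natural of any dimension. If $H$ has an additional polynomial first integral, then
\[
f=\frac Au+\frac b{u^2}+b_0\qquad\text{or}\qquad f=Bu^2+\frac b{u^2}+b_0\quad(B\neq0).
\]
For these $f$ such an integral exists if and only if $X^2G=-2\nu^2m^2(L+b)G$ has a nonzero polynomial solution for some integer $m\ge1$, where $\nu=1$ in the first case and $\nu=2$ in the second.
\end{corollary}

\begin{proof}
Here $w=w_0-1/u$, so $\alpha=(w-w_0)^2$. Type (K) gives the first form with $A\ne0$. Type (O) requires $w_0=0$ and gives the second form. Types (Z) and (N) give the first form with $A=0$. This last pair is of type (Z) with $y=u^{-2}$, and by (b) it is not of type (N). In all cases $a=1$.
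\end{proof}

For potentials $R(r)+S(\theta)/r^2$ on the Euclidean plane, the restriction of $R$ to the Kepler and oscillator potentials was stated in \cite{EWY} and checked there for integrals of order at most five. Corollary~\ref{bert} proves it for classical systems in every order, and \eqref{ang} gives the non-constant angular parts $S$.

\subsection*{Example 3: surfaces of revolution}

\begin{corollary}\label{zoll}
Let $\mathbf g$ be a smooth Riemannian metric of revolution on $\mathbb S^2$, scaled so that its longest parallel has length $2\pi$. Its geodesic flow has a polynomial first integral functionally independent of $H$ and of the angular momentum if and only if
\begin{equation}\label{zm}
\mathbf g=\bigl(1+h(\cos\theta)\bigr)^2d\theta^2+\sin^2\theta\,d\varphi^2,\qquad
h(x)=\sum_{j=1}^k\frac{q_j\,x}{\sqrt{1-\varepsilon_j(1-x^2)}},
\end{equation}
with principal square roots and $k\geq0$, where:
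\begin{enumerate}
\item[$i)$] the $q_j$ are nonzero rational numbers with $\sum_{j=1}^k q_j=0$;
\item[$ii)$] the $\varepsilon_j\in\C\setminus[1,\infty)$ are distinct, and the set of pairs $(q_j,\varepsilon_j)$ is invariant under complex conjugation;
\item[$iii)$] $h>-1$ on $[-1,1]$.
\end{enumerate}
The least total degree of such an integral is $N\bigl(1+\sum_{j=1}^k|q_j|\bigr)$, where $N$ is the least common denominator of the $q_j$ $($and $N=1$ if $k=0)$.
\end{corollary}

\begin{proof}
Away from the poles $\mathbf g=du^2+r(u)^2d\varphi^2$. So $H$ has the form \eqref{H} with $L=\frac12p_\varphi^2$ on $T^*\mathbb S^1$, $\alpha=r^{-2}$ and $f=0$. The integrals in the statement are the additional ones. Suppose that there is one.

Since $f=0$, the type is (Z) or (N), with $b=0$. On the circle, $X^2G=0$ implies $XG=0$, so the type is (Z). By periodicity, $\cG_m\ne0$ means that $m^2a$ is the square of a positive integer. Hence $\sqrt a$ is rational and
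\[
w=\sum_jq_jR_j,\qquad R_j^2=\alpha-\varepsilon_j,
\]
with smooth $R_j$, nonzero rational $q_j$ and distinct $\varepsilon_j$.

At a critical point of $\alpha$, each $R_j$ which does not vanish has $R_j'=0$. As $w'=\alpha>0$, exactly one of them vanishes, and for it $q_jR_j'=\alpha$. Then $\alpha''=2(R_j')^2>0$. So every critical point of $\alpha$ is a nondegenerate minimum, and there is exactly one, with $\alpha=1$. Give the index $0$ to the radical with $\varepsilon_0=1$, choose its sign so that it increases with $u$, and define the coordinate $\theta\in(0,\pi)$ by $R_0=-\cot\theta$. Then $r=\sin\theta$.

The other $\varepsilon_j$ do not lie in $(1,\infty)$, because $\alpha-\varepsilon_j=R_j^2$ cannot have a simple zero. Adjusting the signs of the $q_j$, we have
\begin{equation}\label{Rj}
R_0=-\cot\theta,\qquad R_j=-\frac{\sqrt{1-\varepsilon_j\sin^2\theta}}{\sin\theta}\quad(j\geq1).
\end{equation}
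Therefore $du=dw/\alpha=\bigl(q_0+h(\cos\theta)\bigr)d\theta$. Smoothness at the poles requires $q_0+h(\pm1)=1$, that is, $q_0=1$ and $\sum_{j\ge1}q_j=0$. Condition $ii)$ follows from the reality of $w$ and (b), and $iii)$ from $du/d\theta>0$.

Conversely, a metric \eqref{zm} is smooth on $\mathbb S^2$, since $h$ is smooth and odd, $h>-1$ and $h(\pm1)=0$ \cite[Corollary~4.16]{Be}. Put $q_0=1$ and define the $R_j$ by \eqref{Rj}. The pair $(\alpha,0)$ is of type (Z), with $a=N^2$, $n_j=N|q_j|$ and $\rho_j=\operatorname{sgn}(q_j)R_j/N$. We have $e^{iN\varphi}\in\cG_1$, and
\[
K_1\bigl(e^{iN\varphi}\bigr)=e^{iN\varphi}\prod_{j=0}^k\bigl(p_u-i\operatorname{sgn}(q_j)R_j\,p_\varphi\bigr)^{n_j}.
\]
This integral has total degree $d=N(1+\sum_{j\geq1}|q_j|)$, which is minimal by Theorem~\ref{all}.

It remains to check that it is smooth at the poles. Let $t$ be the distance from one of the poles. Near it, $\operatorname{sgn}(q_j)R_j$ is the sum of $\eta_j/t$, with $\eta_j=\pm1$, and of a smooth odd function of $t$. The functions $te^{\pm i\varphi}$ and $e^{\pm i\varphi}(p_t\pm ip_\varphi/t)$ are smooth. So the linear factor with index $j$ becomes smooth when multiplied by $e^{-i\eta_j\varphi}$ at $\theta=0$, and by $e^{i\eta_j\varphi}$ at $\theta=\pi$. By $i)$, the sum $\sum_j\eta_jn_j$ equals $-N$ at $\theta=0$ and $N$ at $\theta=\pi$. In both cases the required phases multiply to $e^{iN\varphi}$.
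\end{proof}

All the metrics \eqref{zm} are Zoll metrics \cite[Corollary~4.16]{Be}, so Corollary~\ref{zoll} answers Problem~49 of \cite{BKM} for smooth metrics on the sphere. Least degree three corresponds to $(q_1,q_2)=(1,-1)$. This is the two-parameter family of \cite{DMPS}, whose polynomial $Q_2$ equals $\prod_j(1-\varepsilon_j(1-x^2))$. The choice $(q_1,q_2)=(1/N,-1/N)$, with $\varepsilon_1,\varepsilon_2<1$ distinct and close to each other, gives least degree $N+2$. Thus every integer greater than two occurs as the least degree, even integers included.

\section{Conclusions}

We have found all pairs $(\alpha,f)$ for which an extension of a natural Hamiltonian can have an additional polynomial first integral. The only condition on $L$ is equation \eqref{fund}, previously known as the condition for a particular construction. For types (K), (O) and (Z), every polynomial integral is obtained from powers of the operators $U_m$, up to a power of $aL+b$.

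Two questions are not settled here. For $n\ge2$ we have not classified the Hamiltonians $L$ for which \eqref{fund} has a solution of positive degree in the momenta. Our arguments are also purely classical, and do not cover symmetry operators of the corresponding quantum Hamiltonians.

\end{document}
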